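\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{On belts of space-filling zonotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A zonotope which tiles space by translations has belt diameter at most $5$, in every dimension.
The previous upper bound grew logarithmically with the dimension. We also construct
space-filling zonotopes with two facets at belt distance $4$.
\end{abstract}

\maketitle


\section*{Introduction}

Let $P\subset \R^d$ be a centrally symmetric polytope with centrally symmetric facets.
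The facets parallel to a given face of codimension two form a {\em belt}.
The {\em belt distance} between two facets is the least number of belts needed to travel from one
to the other, and its maximum over all pairs of facets is the {\em belt diameter} of $P$.
Belts control tilings: by the theorem of Minkowski, Venkov and McMullen~\cite{McM80}, $P$ tiles
$\R^d$ by translations if and only if each belt has $4$ or $6$ facets.
Chains of belts also appear in the work on Voronoi's conjecture for such tiles, where a scaling of
the facet normals is transported along belts with $6$ facets (see~\cite{Ord,GGM15}).

We consider zonotopes, that is Minkowski sums of segments. In general their belt diameter is large.
For example, take $2d-2$ segments in general position in $\R^d$. A pair of opposite facets
corresponds to a choice of $d-1$ segments, and a move along a belt exchanges one segment for another.
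The belt diameter is therefore $d-1$.

Space-filling zonotopes behave differently. Garber~\cite{Gar12} proved that their belt diameter is at
most $\lceil \log_2 \frac{4}{5}d\rceil$, and that this is optimal for $d\le 6$. For the zonotopes
obtained from a permutahedron by deleting segments, he proved the optimal bound $3$~\cite{Gar13}.
These results leave open whether the belt diameter of space-filling zonotopes is bounded independently
of the dimension, and whether $3$ is a bound for all of them. We answer the first question positively
and the second negatively:
\begin{itemize}
\item Every space-filling zonotope has belt diameter at most $5$ (Theorem~\ref{main}).
\item For every $k\ge 6$, there is a space-filling zonotope of dimension $4k+1$ with two facets
at belt distance $4$ (Proposition~\ref{four}).
\end{itemize}
It follows that for every totally unimodular matrix $A$, the graph of the polytope
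$\{x;Ax=0,\sum_i|x_i|\le 1\}$ has diameter at most $6$ (Corollary~\ref{tu}).
We do not decide whether the largest possible belt diameter is $4$ or $5$, and we do not treat
tiles which are not zonotopes.

The proof takes place in the dual of the matroid of the zonotope, where pairs of opposite facets become
circuits. Two preliminary steps go back to~\cite{Gar12}: the reduction to two complementary circuits
(conjugate facets, in Garber's terminology), and the halving argument which produces the logarithm.
Instead of iterating the halving, we move at most two steps away from each of the given circuits, and
arrive at two circuits which are independent of each other, or nearly so. If the matroid has a separation
of small order, we place these circuits on opposite sides. If not, Seymour's decomposition
theorem~\cite{Sey80} leaves one essential case, that of two Hamiltonian cycles in a $4$-regular graph of
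large girth. There we find the two circuits by counting chords.

The paper is organized as follows.
Section 1 translates belt distance into the language of matroids, and contains the two preliminary steps,
with proofs. Section 2 deals with matroids which have a small separation, and Section 3 with graphs.
In Section 4 we prove the upper bound and its corollaries, and construct the examples.


\section{Preliminary on belts and circuits}

Our reference for matroids is~\cite{Oxl11}. All matroids are finite. The rank function is denoted $r$, and
$n(X)=|X|-r(X)$ is the {\em nullity} of a subset $X$. Adding an element to $X$ raises its nullity by $0$ or $1$.
A set of nullity one contains exactly one circuit, and the union of two distinct circuits has nullity at
least two.


\subsection{Zonotopes}

Let $d\ge 2$, let $(v_e)_{e\in E}$ be a finite family of vectors which spans $\R^d$, and let $M$ be its
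matroid. Consider the zonotope
$$
Z=\sum_{e\in E}[-v_e,v_e].
$$
The face of $Z$ on which a linear form $\varphi$ is maximal is a translate of
$\sum_{\varphi(v_e)=0}[-v_e,v_e]$. Hence the pairs of opposite facets of $Z$ correspond to the hyperplanes
of $M$, and the belts correspond to the flats of rank $d-2$. The belt of a flat $L$ consists of the facets
whose hyperplanes contain $L$.

\begin{defn}
The {\em belt distance} between two facets $F,F'$ of $Z$ is the least $k$ for which there exist
facets $F=F_0,F_1,\ldots,F_k=F'$ such that $F_{i-1}$ and $F_i$ belong to a common belt, for every $i$.
\end{defn}

A belt which contains $F$ also contains $-F$. In particular, opposite facets are at belt distance one.

We call $Z$ {\em space-filling} if it tiles $\R^d$ by translations. By~\cite{McM75,McM80}, this holds
if and only if every flat of rank $d-2$ is contained in at most three hyperplanes. By Tutte's
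theorems~\cite{Tut58}, the latter condition means that $M$ is binary, and a binary matroid which is
representable over $\R$ is regular. Thus {\em $Z$ is space-filling if and only if $M$ is regular}.
Regular matroids are binary, and both classes are closed under duals and minors.


\subsection{The circuit graph}

\begin{defn}
Two circuits $C,C'$ of a matroid $N$ are {\em adjacent} if $n(C\cup C')=2$. We denote by
$\dist_N$, or $\dist$, the distance in the resulting graph on the set of circuits of $N$.
\end{defn}

\begin{lem}\label{dict}
Let $F,F'$ be non-parallel facets of $Z$, with hyperplanes $H,H'$. Let $N$ be the dual of $M$.
Then the belt distance between $F$ and $F'$ equals $\dist_N(E\setminus H,E\setminus H')$.
\end{lem}

\begin{proof}
The circuits of $N$ are the complements of the hyperplanes of $M$, and $n_N(X)=d-r_M(E\setminus X)$
for $X\subseteq E$. So the complements of two hyperplanes are adjacent if and only if the hyperplanes
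intersect in a flat of rank $d-2$. For distinct hyperplanes, this means that the four corresponding
facets belong to a common belt.
\end{proof}

\begin{lem}\label{lift}
Let $e$ be an element of $N$ which is not a loop. For a circuit $D$ of $N/e$, the set $D\cup e$ contains
a unique circuit $\tilde{D}$ of $N$. For any two circuits $D,D'$ of $N/e$, we have
$$
\dist_N(\tilde{D},\tilde{D}')\le \dist_{N/e}(D,D').
$$
\end{lem}

\begin{proof}
We have $n_N(X\cup e)=n_{N/e}(X)$ for every set $X$ not containing $e$. Hence $D\cup e$ has nullity one, and
contains a unique circuit $\tilde{D}$. The same formula shows that $\tilde{D}\setminus e$ is dependent in $N/e$,
so $\tilde{D}\setminus e=D$. If $D$ and $D'$ are adjacent, then $\tilde{D}\ne \tilde{D}'$ and
$$
2\le n_N(\tilde{D}\cup \tilde{D}')\le n_N(D\cup D'\cup e)=2.
$$
Thus a path of circuits of $N/e$ lifts to a path of the same length.
\end{proof}


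\subsection{Reduced pairs}

The next two lemmas are versions, for circuits, of the arguments of~\cite{Gar12}.

\begin{defn}
A {\em reduced pair} in a matroid $N$ consists of two disjoint spanning circuits $C,C'$ whose union is
the ground set. Its {\em size} is $m=|C|=|C'|$.
\end{defn}

In this situation $N$ has $2m$ elements, rank $m-1$ and nullity $m+1$.

\begin{lem}\label{red}
Let $C\ne C'$ be circuits of $N$. Then some minor $N_0$ of $N$ has a reduced pair $C_0,C'_0$, of size
$n(C\cup C')-1$, such that
$$
\dist_N(C,C')\le \dist_{N_0}(C_0,C'_0).
$$
\end{lem}

\begin{proof}
A path of circuits in a restriction of $N$ is a path of circuits in $N$. So we may assume that the ground set
is $C\cup C'$. We use induction on its cardinality. If the pair is not reduced, one of the following
holds, after possibly exchanging $C$ and $C'$.
\begin{itemize}
\item[a)] There exists $e\in C\cap C'$. It is not a loop, since $C\ne C'$. The sets $D=C\setminus e$ and
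$D'=C'\setminus e$ are circuits of $N/e$.
\item[b)] There exists $e\in C'$ outside the closure of $C$. It is not a loop. The sets $D=C$ and
$D'=C'\setminus e$ are circuits of $N/e$.
\end{itemize}
In both cases $\tilde{D}=C$ and $\tilde{D}'=C'$, so $D\ne D'$. The ground set of $N/e$ is $D\cup D'$,
and $N/e$ has the same nullity as $N$. The claim follows from Lemma~\ref{lift} and induction.
\end{proof}

\begin{lem}\label{half}
Let $C,C'$ be circuits of a binary matroid, and let $k\ge 0$ be an integer.
\begin{itemize}
\item[1)] If $n(C\cup C')\le 2^k$, then $\dist(C,C')\le k$.
\item[2)] If $|C'\setminus C|<2^k$, then $\dist(C,C')\le k$.
\end{itemize}
\end{lem}

\begin{proof}
Since $n(C\cup C')\le 1+|C'\setminus C|$, it is enough to prove 1). We use induction on $k$. If $k=0$,
then $C=C'$. Let $k\ge 1$ and $C\ne C'$. By Lemma~\ref{red}, we may assume that $C,C'$ is a reduced pair of
size $m<2^k$.

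Choose $e\in C'$. Since $C$ is spanning, $n(C\cup e)=2$, and there is a circuit $D_1$ with
$e\in D_1\subseteq C\cup e$. The matroid is binary, so the symmetric difference of $D_1$ and $C$ is a
disjoint union of circuits. Let $D_2$ be the one which contains $e$. Both $D_1$ and $D_2$ are adjacent
to $C$. The sets $D_1\cap C$ and $D_2\cap C$ are disjoint, so $|D_i\cap C|<2^{k-1}$ for some $i$. Then
$$
n(D_i\cup C')\le 1+|D_i\cap C|\le 2^{k-1},
$$
and $\dist(D_i,C')\le k-1$ by induction.
\end{proof}

\begin{cor}\label{short}
Let $C,C'$ be a reduced pair in a binary matroid $N$. If $N$ has a circuit with at most $7$ elements, then
$\dist(C,C')\le 5$.
\end{cor}

\begin{proof}
Let $D$ be such a circuit. It is the disjoint union of $D\setminus C$ and $D\setminus C'$. One of these
sets has at most $3$ elements, and the other at most $7$. By Lemma~\ref{half}, $D$ is at distance at most $2$
from one of $C,C'$, and at most $3$ from the other.
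\end{proof}


\section{Separations}

For a partition $E=X\sqcup Y$ of the ground set of a matroid $N$, set
$$
\lambda(X,Y)=r(X)+r(Y)-r(E).
$$
The matroid is {\em $4$-connected} if $\lambda(X,Y)\ge \min(|X|,|Y|,3)$ for every partition.

\begin{lem}\label{across}
Let $N$ be binary, and let $E=X\sqcup Y$ be a partition with $\lambda(X,Y)\le 2$. If $D\subseteq X$ and
$D'\subseteq Y$ are circuits, then $\dist(D,D')\le 2$.
\end{lem}

\begin{proof}
By submodularity,
$$
r(E)-r(D\cup Y)\le r(X)-r(D),\quad r(D\cup Y)-r(D\cup D')\le r(Y)-r(D').
$$
Adding these inequalities gives $r(D)+r(D')-r(D\cup D')\le \lambda(X,Y)$. Since $D$ and $D'$ are disjoint,
the left hand side equals $n(D\cup D')-2$. Hence $n(D\cup D')\le 4$, and Lemma~\ref{half} applies.
\end{proof}

\begin{prop}\label{conn}
Let $C,C'$ be a reduced pair in a binary matroid $N$, with $\dist(C,C')>5$. Then $N$ is $4$-connected.
\end{prop}

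\begin{proof}
By Corollary~\ref{short}, every set with at most $7$ elements is independent. Assume that
$E=X\sqcup Y$ is a partition such that
$$
\lambda:=\lambda(X,Y)<\min(|X|,|Y|,3).
$$
If $X$ contains $C$ or $C'$, then $X$ is spanning, and $\lambda=r(Y)\ge \min(|Y|,7)$. This contradicts the
assumption. The same argument applies to $Y$. So each of $C,C'$ meets both $X$ and $Y$, and the four intersections
are independent. Define nonnegative integers
$$
\begin{array}{ll}
\delta_X=r(X)-|C\cap X|, & \delta_Y=r(Y)-|C\cap Y|,\\
\delta'_X=r(X)-|C'\cap X|, & \delta'_Y=r(Y)-|C'\cap Y|.
\end{array}
$$
From $|C|=|C'|=r(E)+1$ we get
$$
\delta_X+\delta_Y=\delta'_X+\delta'_Y=\lambda-1\le 1.
$$
The sum of the four numbers is at most $2$. After possibly exchanging $X$ and $Y$, we have
$\delta_X+\delta'_Y\le 1$.

The set $X$ is dependent. Indeed,
$$
2r(X)=|X|+\delta_X+\delta'_X\le |X|+2(\lambda-1)\le |X|+\lambda<2|X|.
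$$
Its nullity is $|C'\cap X|-\delta_X$. Hence we can choose $\delta_X+1$ elements of $C'\cap X$. Together
with $C\cap X$, they form a subset of $X$ with $r(X)+1$ elements. This subset contains a circuit $D$, and
$|D\setminus C|\le \delta_X+1$. By Lemma~\ref{half}, $\dist(C,D)\le \delta_X+1$.

In the same way, there is a circuit $D'\subseteq Y$ with $\dist(D',C')\le \delta'_Y+1$.
Lemma~\ref{across} gives
$$
\dist(C,C')\le (\delta_X+1)+2+(\delta'_Y+1)\le 5,
$$
a contradiction.
\end{proof}


\section{Graphs}

Graphs may have loops and multiple edges. The circuits of the graphic matroid $M(G)$ are the edge sets of the
cycles of $G$. The circuits of the cographic matroid $M^*(G)$ are the minimal non-empty edge cuts.
In both cases $G$ may be chosen connected.


\subsection{Cographic case}

This case is covered, with the better bound $3$, by~\cite{Gar13}. The following is enough for us.

\begin{lem}\label{cogr}
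A cographic matroid with a reduced pair has a circuit with at most $3$ elements.
\end{lem}

\begin{proof}
Write the matroid as $M^*(G)$, with $G$ connected, and let $m$ be the size of the pair. Then $G$ has $2m$ edges,
and $M(G)$ has rank $m+1$. So $G$ has $m+2$ vertices, and one of them has degree at most $3$. The edges which
join this vertex to the other vertices form a non-empty cut, which contains a circuit.
\end{proof}


\subsection{Graphic case}

We will use the following construction twice. Let $P_1,\ldots,P_k$ be vertex-disjoint paths in a graph $G$,
where a path may consist of a single vertex. Let $T$ be a set of edges of $G$ which do not belong to the paths,
but have both ends on them. Contracting each $P_i$ to a point, we view $T$ as the edge set of a graph $\bar{T}$
with $k$ vertices. A cycle of length $j\ge 1$ in $\bar{T}$ visits $j$ distinct paths. Joining the two ends of its edges
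inside each visited path, we obtain a cycle of $G$. This cycle has exactly $j$ edges in $T$, and its vertices and its
other edges lie on these $j$ paths.

\begin{prop}\label{gr}
Let $C,C'$ be a reduced pair in a graphic matroid. Then $\dist(C,C')\le 5$.
\end{prop}

\begin{proof}
Write the matroid as $M(G)$, with $G$ connected, and let $m$ be the size of the pair. By Corollary~\ref{short},
we may assume that $G$ has no cycle of length less than $8$. The graph $G$ has $m$ vertices, and it is the union of
the edge-disjoint Hamiltonian cycles $C$ and $C'$. In particular, it is $4$-regular.

Fix an edge of $G$. Consider the paths of length at most $3$ which start at one of its ends and do not use it.
Their last vertices are pairwise distinct, since $G$ has no short cycles. Hence
$$
m\ge 2(1+3+9+27)=80.
$$
Let $q$ be the largest integer with $(q+1)^2\le m-2$. Then $q\ge 7$ and
\begin{equation}\label{eq1}
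q^2+2q+3\le m\le q^2+4q+5\le q(q+5).
\end{equation}
Moreover,
\begin{equation}\label{eq2}
\binom{q+5}{2}<m.
\end{equation}
For $q=7$, this holds because $66<80$. For $q\ge 8$, it follows from~\eqref{eq1} and the identity
$2(q^2+2q+3)-(q+5)(q+4)=(q-7)(q+2)$.

{\em Step 1}: We find a short cycle near $C'$. By~\eqref{eq1}, the vertices of $G$ can be covered by at most
$q+5$ vertex-disjoint subpaths of $C'$, each with at most $q$ vertices. Apply the above construction to these paths,
with $T=C$. By~\eqref{eq2}, the graph $\bar{T}$ has a loop or two parallel edges. We obtain a cycle $D'$ of
$G$ with $|D'\setminus C'|\le 2$, whose vertices lie on one or two of the paths. Let $S$ be the set of all
vertices of these one or two paths. Then $1\le |S|\le 2q$. A subpath of $C'$ with $s$ vertices meets at most
$s+1$ edges of $C'$. Therefore at most $2q+2$ edges of $C'$ have an end in $S$.

{\em Step 2}: We find a cycle near $C$ which avoids $S$. Removing the vertices of $S$ from the cycle $C$ leaves
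at most $2q$ paths, which cover all remaining vertices. Apply the construction to these paths, with $T$ the set of
edges of $C'$ which have no end in $S$. By~\eqref{eq1},
$$
|T|\ge m-2q-2>q^2.
$$
By Mantel's theorem, a simple graph with at most $2q$ vertices and no triangle has at most $q^2$ edges.
So $\bar{T}$ has a cycle of length at most $3$. We obtain a cycle $D$ of $G$ with $|D\setminus C|\le 3$,
and with no vertex in $S$.

The cycles $D$ and $D'$ are vertex-disjoint, hence $n(D\cup D')=2$. By Lemma~\ref{half},
$$
\dist(C,C')\le \dist(C,D)+\dist(D,D')+\dist(D',C')\le 2+1+2.
$$
\end{proof}


\section{The belt diameter}


\subsection{Upper bound}

We need the following consequence of the decomposition theorem for regular matroids. Here $R_{10}$ is a
certain regular matroid of rank $5$, with $10$ elements.

\begin{thm}[Seymour~\cite{Sey80}]\label{sey}
A $4$-connected regular matroid is graphic, cographic, or isomorphic to $R_{10}$.
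\end{thm}

\begin{thm}\label{main}
Any two circuits of a regular matroid are at distance at most $5$. Every space-filling zonotope has belt
diameter at most $5$.
\end{thm}

\begin{proof}
Assume that $C,C'$ are circuits of a regular matroid $N$, with $\dist(C,C')>5$. By Lemma~\ref{red}, we may
assume that they form a reduced pair. By Proposition~\ref{conn}, $N$ is $4$-connected. By Corollary~\ref{short},
every circuit of $N$ has at least $8$ elements. Hence $N$ has rank at least $7$, and is not isomorphic to $R_{10}$.
It is not cographic by Lemma~\ref{cogr}, and not graphic by Proposition~\ref{gr}. This contradicts
Theorem~\ref{sey}.

The dual of the matroid of a space-filling zonotope is regular. So the second statement follows from the first
and Lemma~\ref{dict}.
\end{proof}

\begin{cor}\label{ridge}
Let $F,F'$ be facets of a space-filling zonotope of dimension $d\ge 2$. There exist $k\le 6$ and facets
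$F=F_0,F_1,\ldots,F_k=F'$ such that $\dim(F_{i-1}\cap F_i)=d-2$ for every $i$.
\end{cor}

\begin{proof}
Call two facets neighbors if they intersect in dimension $d-2$. The facets of a belt form a cycle of neighbors,
of length $4$ or $6$, in which opposite facets are antipodal. So $F$ is at most $3$ steps from $-F$. If two facets
$G,G'$ of a belt are not parallel, then one of $\pm G'$ is a neighbor of $G$, and the other is at most $2$ steps
from $G$.

Let $F,F'$ be non-parallel, and let $F=G_0,\ldots,G_l=F'$ be a shortest chain as in the definition of belt distance.
Then $l\le 5$, and consecutive facets of the chain are not parallel. We reach one of $\pm G_{l-1}$ from $F$ in $l-1$ steps,
and then $F'$ in at most $2$ further steps.
\end{proof}

\begin{cor}\label{tu}
Let $A$ be a totally unimodular matrix, with columns indexed by $E$. Then the graph of the polytope
$$
Q=\{x\in \R^E; Ax=0,\ \sum_{e\in E}|x_e|\le 1\}
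$$
has diameter at most $6$.
\end{cor}

\begin{proof}
We may assume that $W=\ker A$ has dimension at least $2$. Let $v_e\in W$ be the orthogonal projection of the
standard basis vector indexed by $e$. The matroid of $(v_e)_e$ is dual to the matroid of the columns of $A$, hence
regular. So $Z=\sum_e[-v_e,v_e]$ is space-filling. Its support function at $x\in W$ is $\sum_e|x_e|$.
Therefore $Q$ is the polar of $Z$ in $W$, and Corollary~\ref{ridge} applies.
\end{proof}


\subsection{Lower bound}

\begin{prop}\label{four}
Let $k\ge 6$. There exists a space-filling zonotope of dimension $4k+1$ with two facets at belt distance $4$.
\end{prop}

\begin{proof}
Set $g=2k+1$. Let $G$ be the graph with vertex set $\Z/4k\Z$ and edge set $C\sqcup C'$, where $C$ consists of the
edges $\{i,i+1\}$ and $C'$ consists of the edges $\{i,i+g\}$. Since $g^2\equiv 1 \bmod 4k$, multiplication by $g$ is
an automorphism of $G$ which exchanges $C$ and $C'$. So both are Hamiltonian cycles. The matroid $M^*(G)$ is
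regular of rank $4k+1$, and any real representation defines a space-filling zonotope of that dimension.
By Lemma~\ref{dict}, we have to show that $\dist(C,C')=4$ in $M(G)$.

The cycle with vertices $0,1,g+1,g$ has two edges in $C$ and two in $C'$. By Lemma~\ref{half},
$\dist(C,C')\le 4$.

Let $D$ be a cycle adjacent to $C$. Since $C$ is spanning, $D$ has exactly one edge outside $C$. Thus $D$ consists of an
edge of $C'$ and one of the two arcs of $C$ which join its ends. These arcs have $2k$ and $2k+2$ vertices. So the
vertex set of $D$ contains an interval $I$ of $2k$ consecutive residues. In particular, $C'$ is not adjacent to $C$.
By symmetry, a cycle $D'$ adjacent to $C'$ has exactly one edge in $C$, and its vertex set contains $gJ$, for some
interval $J$ of $2k$ consecutive residues.

Multiplication by $g$ fixes the even residues and adds $2k$ to the odd ones. Hence $gJ$ consists of the even
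residues in $J$ and the odd residues outside $J$. A pair $\{2i,2i+1\}$ is disjoint from $gJ$ only if
$2i\notin J$ and $2i+1\in J$. There is at most one such pair. The interval $I$ contains at least $k-1$ pairs
$\{2i,2i+1\}$. Therefore $D$ and $D'$ have $a\ge k-2\ge 4$ common vertices. They have $b\le 2$ common edges. Their
union is connected, so
$$
n(D\cup D')=1+a-b\ge 3.
$$
Thus $D$ and $D'$ are neither equal nor adjacent, and $\dist(C,C')\ge 4$.
\end{proof}

\begin{question}
Is there a space-filling zonotope with belt diameter $5$? Is the belt diameter bounded, independently of the
dimension, for all convex polytopes which tile space by translations?
\end{question}


\end{document}
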